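# Critical Spin-Orbit Coupling for Phase Separation in the Two-dimensional Polarized Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much Rashba spin-orbit coupling $\lambda$ destroys phase separation in the zero-temperature mean-field theory of the two-dimensional polarized Fermi gas. We prove that the threshold of $m\lambda^2$ is of order $E_b/\ln(2+E_b/E_F)$ throughout the BCS-BEC crossover, and that it is sharp at both ends. In the BCS limit it is a universal multiple of $E_b$, and the coexisting phases are topologically trivial. In the BEC limit it is $E_b/[8\ln(E_b/E_F)]$, a topological superfluid coexists with a trivial one, and the phase diagram has a closed form.

## I. Introduction

Two-dimensional (2D) chiral superfluids are basic examples of topological matter [1]. They can be produced from s-wave pairing, Rashba spin-orbit coupling (SOC) and a Zeeman field [2], and synthetic SOC is available in ultracold atoms [3]. The required polarization competes with pairing, however, and the gas may phase separate.

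Without SOC the 2D mean-field phase diagram is known analytically [4]. Yang and Wan [5] computed it with SOC at four binding energies. They found that phase separation is topologically trivial at weak binding, becomes topological at stronger binding, and ends at a critical SOC. Related calculations appear in Refs. [6,7], and Thompson, Brand and Zülicke [8] traced the critical end point as a function of the SOC. Weak-coupling Ising superconductors also lose their first-order transition as the SOC grows [9,10]. All these thresholds are numerical. The recent proof of a first-order transition by Lemm and Roos [11] concerns a model without SOC.

In this paper we prove a law for the critical SOC at every binding energy and density, and we solve both limits of the crossover. We keep the setting of Ref. [5]: mean-field theory, zero-momentum pairing and no interface energy.

Section II sets up the thermodynamic potential and its basic bounds. Section III states and proves the results, and Sec. IV concludes.

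## II. Formalism of the Model

The fermions have kinetic energy $\epsilon=k^2/2m$, chemical potentials $\mu\pm h$ with $h\ge0$, Rashba coupling $\lambda>0$, and a contact attraction with binding energy $E_b$. For a pairing field $\Delta$, put
$$a=2m\lambda^2,\quad \alpha=\lambda k=\sqrt{a\epsilon},\quad \xi=\epsilon-\mu,\quad D=\Delta^2,\quad c=h^2-\xi^2,\quad \nu=\mu+h .$$
The spectrum is [6]
$$E_\pm^2=\xi^2+\alpha^2+h^2+D\pm2\sqrt{h^2(\xi^2+D)+\alpha^2\xi^2}.\tag{1}$$
The superfluid is topological (TSF) for $h^2>\mu^2+D$ and trivial (NSF) for $h^2<\mu^2+D$. With $s=(E_++E_-)/2$, the thermodynamic potential per area, in units of $m/2\pi$, is
$$\Omega=\int_0^\infty\Big[\xi-s+\frac{D}{2\epsilon+E_b}\Big]d\epsilon .\tag{2}$$

Letter subscripts on $\Omega,s,u,\Phi,\Psi$ denote derivatives. We write $x_\pm=\max(\pm x,0)$ for positive and negative parts, and $\lesssim$ for an inequality up to a constant.

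By Eq. (1), $s^2$ is the larger eigenvalue of
$$\begin{pmatrix}\xi^2+D&\alpha\Delta\\ \alpha\Delta&h^2+\alpha^2\end{pmatrix}.$$
Thus $s^2=h^2+u$, where $u=\frac12(D+\alpha^2-c+\sqrt R)$ and, with $X=D-c-\alpha^2$,
$$R=X^2+4D\alpha^2=(D+\alpha^2-c)^2+4c\alpha^2=(c-D)^2+2\alpha^2(c+D)+\alpha^4.\tag{3}$$
Differentiation gives
$$s_D=\frac{u_D}{2s},\qquad u_D=\frac u{\sqrt R},\qquad s_{DD}=\frac{c\alpha^2}{sR^{3/2}}-\frac{u_D^2}{4s^3}.\tag{4}$$
The gap equation is $B=E_b$, where
$$\Omega_D=\tfrac12\ln\frac B{E_b},\qquad \ln B=\lim_{\Lambda\to\infty}\Big[\ln2\Lambda-\int_0^\Lambda2s_D\,d\epsilon\Big].\tag{5}$$
The density $n=2E_F$ and the spin density $M=pn$, where $p$ is the polarization, are
$$n=\int\Big[1-\frac{\xi}{2s}\Big(1+\frac X{\sqrt R}\Big)\Big]d\epsilon,\qquad M=\int\frac h{2s}\Big(1-\frac X{\sqrt R}\Big)d\epsilon .\tag{6}$$
Both are continuous and homogeneous of degree one in $(\mu,h,\Delta,a)$, and $n\ge\mu_+$.

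Call $\{c>0\}$ the *core* and $\{c<0\}$ the *tail*. Define
$$P=\int_{\rm core}\frac{c\alpha^2}{sR^{3/2}}\,d\epsilon,\qquad N=-\int_{\rm tail}s_{DD}\,d\epsilon>0,$$
so that $\Omega_{DD}\ge N-P$. In the core, $0\le u_D\le1$, and Eq. (3) gives
$$\frac{c\alpha^2}{R^{3/2}}\le\frac1{8\alpha\max(\sqrt c,\Delta)}.\tag{7}$$
In particular $\Omega$ is $C^2$ for $D>0$.

In the tail, $s^2\le\xi^2+\alpha^2+D$, and $u_D\ge1$ decreases with $D$. Write $2s_D=1/s+f$ there. Since $u_D(u_D-1)=\alpha^2|c|/R$, we have $0\le f\le\alpha\sqrt{|c|}/(s\sqrt R)$. Hence
$$f\le\frac1{2\Delta},\qquad f^3\le\frac{\alpha\sqrt{|c|}}{s^2}|s_{DD}|,\qquad f\le\frac{2\alpha^2}{|\xi c|}\ \text{ if }|c|\ge2\alpha^2,\tag{8}$$
the last by comparison with $D=0$.

Use the first bound for $|\xi|<r_0=2h+8a+\sqrt{8a\mu_+}$ and the last bound elsewhere. For $\Delta\ge r_0$ this gives $\int f\lesssim1$, hence $B\gtrsim\sqrt{\mu^2+D}-\mu$. So $\Omega$ has a minimum, and every stationary point obeys
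$$D\lesssim h^2+(a+E_b)(a+E_b+\mu_+).\tag{9}$$

We also need a pointwise fact:
$$s_{DD}\ge0\quad\Longrightarrow\quad c>0,\quad \alpha<2h,\quad D<\tfrac{15}8h^2.\tag{10}$$
To see this, set $h=1$ and use $D=(u+c)(1-\alpha^2/u)$ and $\sqrt R=u+c\alpha^2/u$. The hypothesis becomes $c\alpha^2(3u+4)\ge u^3$. As $c\le1$ and $u>\alpha^2$, it forces $\alpha^2<u<4$ and $D\le(u+1)^2(4-u)/(3u+4)<15/8$.

## III. Phase Separation in the $p$–$\lambda k_F/E_F$ Plane

A *ground state* at $(\mu,h)$ is a probability distribution on the global minimizers of $\Omega$. This is the mixing ansatz of Ref. [5], with any number of components. The gas is *phase separated* at $(n,p)$ if some ground state with more than one component has mean densities $n$ and $pn$.

**Theorem 1.** *There are universal constants $0<C_1<C_2$ with the following property for all $E_b,E_F>0$. Put $\mathcal L=\ln(2+E_b/E_F)$. If $m\lambda^2\le C_1E_b/\mathcal L$, the gas is phase separated at some $p$. If $m\lambda^2\ge C_2E_b/\mathcal L$, it is phase separated at no $p$.*

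**Theorem 2 (BEC limit).** *Let $L=\ln(E_b/E_F)\to\infty$ and $2m\lambda^2L/E_b\to\kappa\in[0,\infty]$. The following hold eventually.*

1. *If $\kappa>1/4$, there is no phase separation.*
2. *If $\kappa<1/4$, a fixed $p<\kappa/(1+\kappa)$ is not phase separated, and every fixed $p$ with $\kappa/(1+\kappa)<p<1$ is.*
3. *In the latter case a TSF of limiting polarization $1$ coexists with an NSF of limiting polarization $\kappa/(1+\kappa)$, and*
$$\frac{n_{\rm TSF}}{n_{\rm NSF}}\to\frac1{1+\kappa}\sqrt{\frac{1+4\kappa}2}.$$

For the other limit, regard $\alpha$ as a constant. Put $Y=(u+h^2)(u-\alpha^2)$ and $Z=Y-Du$, and let $u_0$ be the positive zero of $Z$. Define
$$\Phi^2=\lim_{\Lambda\to\infty}4\Lambda\exp\Big(-\int_{u_0}^\Lambda\frac{u\,du}{\sqrt{YZ}}\Big),\qquad \gamma_*=\sup\Big\{\frac{\alpha^2}{\Phi^2}:\ D,h,\alpha>0,\ \Phi_D\le0\Big\}.\tag{11}$$

**Theorem 3 (BCS limit).** *One has $0<\gamma_*<\infty$. Let $E_b/E_F\to0$ and $m\lambda^2/E_b\to\gamma\in[0,\infty]$. Eventually the gas is phase separated at some $p$ if $\gamma<\gamma_*$, and at no $p$ if $\gamma>\gamma_*$. For any $\gamma$, all coexisting phases are trivial and have $p=O(\sqrt{E_b/E_F})$.*

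### A. Two lemmas

First, we give one tool for producing mixtures and one for excluding them.

**Lemma 1.** *Fix $n>0$. For each $h$ there is a unique $\mu(h)$ at which some ground state has density $n$. As $h$ runs over an interval, the means of $D$ in these states fill an interval, and so do the means of $M$.*

*Proof.* The function $-\min_D\Omega$ is convex in $\mu$. Its subgradients are the mean densities of ground states, and they run from $0$ to $\infty$. Uniqueness holds because $\Omega$ is strictly concave in $\mu$ where the density is positive. For each $h$ the admissible means form a compact interval. This interval is locally bounded by Eq. (9) and has a closed graph in $h$. The intermediate value property follows. ∎

Between two minimizers $\Omega$ has a maximum $D_*>0$, at which $B=E_b$ and $\Omega_{DD}\le0$. The next lemma therefore applies to every mixture.

**Lemma 2.** *If $\Omega_{DD}\le0$ at some $D>0$, then $\mu>-h$ and $a\lesssim b\lesssim B$, where $b=h^2/\max(h,\mu)$.*

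*Proof.* We have $N\le P$, so the core is nonempty and $\mu>-h$. Set $h=1$ and $g=a/b$. By Eq. (10), $D<15/8$.

The core is $(\nu-2)_+<\epsilon<\nu$, so $\int_{\rm core}d\epsilon/\alpha\le2\min(\nu,2)/\sqrt{a\nu}\le4/\sqrt g$. For $\mu\le0$ we also have $c\ge\nu-\epsilon$ there. Equation (7) gives
$$P\le\frac1{2\Delta\sqrt g},\qquad\text{and}\qquad P\le\frac{\pi}{8\sqrt g}\ \text{ if }\mu\le0 .\tag{12}$$

In the tail put $t=\sqrt{|c|}$. Then $\sqrt u=\frac12\sum_\pm\sqrt{(t\pm\alpha)^2+D}$ and $u_{DD}\le0$, so
$$-s_{DD}\ge-\Big(\frac{\sqrt u}s\Big)^3\partial_D^2\sqrt u\ge\Big(\frac{\sqrt u}{s}\Big)^3\frac1{8[(t-\alpha)^2+D]^{3/2}}.$$
Let $\epsilon_0$ be the larger root of $\xi^2-1=a\epsilon$. Since $\epsilon_0\ge\max(\nu,a/2-1)$, we have $a\epsilon_0\ge g$ whenever $\mu>0$ or $g\ge4$.

In these cases put $q=\sqrt{g/(1+g)}$. For $\epsilon>\epsilon_0$ we have $\sqrt u\ge t\ge\alpha\ge\sqrt g$. Thus $\sqrt u/s\ge q$ and $d(t-\alpha)/d\epsilon\le\xi/t\le1/q$. Integrating over $t-\alpha>0$ and comparing with Eq. (12),
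$$N\ge\frac{q^4}{8D},\qquad \Delta\ge\frac{\sqrt g\,q^4}4 .\tag{13}$$
As $D<15/8$, this forces $g<40$, that is, $a\lesssim b$. Equations (12) and (13) also give $g^3N\lesssim1$ for either sign of $\mu$.

It remains to bound $B$. In the tail $\alpha^2\le2g|\xi|$. For $|\xi|\ge1+4g$ we have $|c|\ge2\alpha^2$, so $f\le4g/(\xi^2-1)$ by Eq. (8). The rest of the tail has length at most $8g$, and there $f^3\le4g|s_{DD}|$. Apply Hölder's inequality on that part. Also use $2s_D\le1$ in the core and $1/s\le1/|\xi|$ in the tail. Then
$$\ln\frac{2b}B\le\min(\nu,2)+4g\ln\Big(1+\frac1{2g}\Big)+(256\,g^3N)^{1/3}.\tag{14}$$
The right side is bounded by a universal constant. ∎

Conversely, $2s_D\ge(\xi^2+\alpha^2+D)^{-1/2}$ in the tail. For $\mu>-h$ this gives
$$B\le2\big(h+a+\Delta+\sqrt{a\mu_+}\big).\tag{15}$$

### B. The BEC limit

Second, we prove Theorem 2. Set $E_b=1$ and $\eta=E_F\to0$. Let $T=L^{1/4}$ and $U=T\eta$.

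*Location of mixtures.* A mixture has a component $D_1$ of density at most $2\eta$. The integrand of $n$ is at least $1$ for $\xi<0$, at least $1-\xi/\sqrt{\xi^2+D}$ for $\xi>0$, and at least $1/2$ for $X\le0$.

The first two bounds give $\mu\le2\eta$ and $D_1\le4\eta(\eta+\mu_-)$. Lemma 2 then gives $a\lesssim h\lesssim1$, and Eqs. (10) and (15) at $D_*$ give $h\gtrsim1$. Hence $D_1\lesssim\eta$. Since $X\le0$ for $\xi^2\le h^2-D_1$, the third bound gives $0<\nu\lesssim\eta$.

In the core $0\le s_D\le1/2h$, and $N\ge\int_{\rm tail}d\epsilon/4s^3\gtrsim1/(1+D)$. So for $D>D_1$ and some $C>0$,
$$\Omega_D(D)\ge\Omega_D(D_1)-\frac{\nu_+}{2h}+C\ln\frac{1+D}{1+D_1}.\tag{16}$$
All stationary points, including $D_*$, are therefore $O(\eta)$.

For $U<\epsilon<1$, the first term of $s_{DD}$ in Eq. (4) has modulus $\gtrsim a/\epsilon$. At $D_*$ we obtain $aL\lesssim N\le P\lesssim a^{-1/2}$, so $a\to0$. Equations (12), (14) and (15) now give $B/2h\to1$, that is, $h\to1/2$.

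*The threshold.* Suppose $a\to0$, $h\to1/2$ and $D,\nu=O(\eta)$. Uniformly for $\epsilon>U$,
$$\sqrt R\sim|c|\sim\epsilon(\epsilon+2h),\qquad s\sim\xi,\qquad u_D\to1 .$$
Therefore
$$-\int_U^\infty s_{DD}\,d\epsilon\sim\int_U^\infty\Big[\frac1{4\xi^3}+\frac{a}{\xi\epsilon(\epsilon+2h)^2}\Big]d\epsilon\sim\frac12+2aL .\tag{17}$$

We claim that $P\le1+o(1)$. Put $c_0=h^2-\mu^2$. In the core, $\alpha^2\sim a(c_0-c)$ and $|dc/d\epsilon|\to1$, and all terms in the last form of $R$ in Eq. (3) are nonnegative. Hence $P\le(2+o(1))J$, where
$$J=\int_0^{c_0}\frac{c\alpha^2}{R^{3/2}}\,dc\qquad\text{with }\alpha^2=a(c_0-c).$$
We use the elementary integral
$$\int_0^\infty\frac{y\,dy}{(A_2y^2+2A_1y+A_0)^{3/2}}=\frac1{\sqrt{A_2}\,(\sqrt{A_2A_0}+A_1)}.\tag{18}$$

If $D\ge\sqrt a\,c_0$, bound the factor $c$ by $D+|c-D|$. With $y=c_0-c$ we have $R=[(1-a)y+D-c_0]^2+4aDy$. By Eq. (18), the term $D$ contributes at most $1/[2(1-a)]$. The other term contributes at most
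$$\int\frac{\alpha^2}R\,dc\le\int_{\mathbb R}\min\Big(\frac1{4D},\frac{ac_0}{(c-D)^2}\Big)dc\le2a^{1/4}.$$

If $D<\sqrt a\,c_0$, split at $c=a^{1/4}c_0$. Above this point $R\ge c^2/4$, which contributes at most $8a^{3/4}$. Below it $\alpha^2$ is constant up to a factor $1+o(1)$. For constant $\alpha$, Eq. (18) with $y=c$ gives exactly $1/2$.

Thus $J\le1/2+o(1)$ in both cases, which proves the claim. With Eq. (17), $N\le P$ implies $aL\le1/4+o(1)$. This is statement 1.

*The limiting potential.* Let $\kappa<1/4$, choose any $h_1\to1/2$, and put $\delta=\mu+h_1$. We show that, uniformly for $\delta,\nu,D=O(\eta)$,
$$\Omega=\ell D+W+o(\eta^2),\qquad W=\Big(\frac14+\kappa\Big)D^2-(\delta+\kappa\nu)D-\frac12(\nu-D)_+^2,\tag{19}$$
where $\ell$ does not depend on $\delta,\nu,D$.

For $\epsilon<U$ we have $s^2=\max(\xi^2+D,h^2)+O(\alpha\Delta+\alpha^2)$. This range contributes
$$UD\Big(1-\frac1{2h_1}\Big)-\frac12(\nu-D)_+^2 ,$$
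with error $O(\eta^2\sqrt{aT^3}+T^2\eta^3)=o(\eta^2)$.

For $\epsilon>U$ we have $s=\xi$ at $D=0$. By Taylor's theorem and Eq. (17), this range contributes $DQ+(\frac14+\kappa)D^2+o(\eta^2)$, where
$$Q=\int_U^\infty\Big[\frac1{2\epsilon+1}-\frac1{2\xi}-\frac{a\epsilon}{2\xi(\xi^2-h^2-a\epsilon)}\Big]d\epsilon .$$
As a function of $(\mu,\nu)$, $Q$ has $\partial_\mu Q\to-1$ and $\partial_\nu Q\to-\kappa$. This proves Eq. (19), with $\ell=U(1-1/2h_1)+Q|_{\delta=\nu=0}$. The function $\ell(h_1)$ is continuous and tends to $\frac12\ln2h_1$, so it has a zero that tends to $1/2$.

Since $\Omega$ is concave in $(\mu,h)$ and $W$ is $C^1$, Eq. (19) may be differentiated. Up to $o(\eta)$,
$$n=(1+\kappa)D+(\nu-D)_+,\qquad M=\kappa D+(\nu-D)_+ .\tag{20}$$

*The phase diagram.* For a mixture take $h_1=h$. Equation (20) gives $p\ge\kappa/(1+\kappa)-o(1)$.

For $\kappa<1/4$, $W$ is strictly concave on $[0,\nu]$ and strictly convex beyond. Limits of minimizers are therefore $D=0$, with polarization $1$, or a single $D_2>\nu$, with polarization $\kappa/(1+\kappa)$. An intermediate $p$ needs both.

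Their degeneracy means $(\frac14+\kappa)D_2^2=\nu^2/2$, and Eq. (20) then gives the stated density ratio. Since $h^2-\mu^2-D=\nu-D+o(\eta)$, the first phase is a TSF and the second an NSF. This is statement 3.

For existence, choose $h_1$ with $\ell(h_1)=0$ and let $|h-h_1|\le3\eta$. When $\delta=O(\eta)$, Eq. (19) provides a point $D_1=O(\eta)$ with $\Omega_D(D_1)\ge0$. By Eq. (16), all minimizers are then $O(\eta)$. The density is $o(\eta)$ at $\delta=-10\eta$ and exceeds $2\eta$ at $\delta=10\eta$. So $\mu(h)$ lies in this window, and $\nu\le2\eta+o(\eta)$ by Eq. (20).

- At $h=h_1+3\eta$ we have $\partial_DW>0$, so $p\to1$.
- At $h=h_1-3\eta$, $\nu\ge0$ would give $\partial_DW<0$ for $D<3\eta$ and too large a density. So $\nu<0$ and $p\to\kappa/(1+\kappa)$.

By Lemma 1 every intermediate $p$ is attained, and no single component has such a $p$. This completes statement 2. ∎

### C. The BCS limit

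Third, we prove Theorem 3. Take $\Delta_0=\sqrt{2E_FE_b}$ as the energy unit, so that $aE_F\to\gamma$.

*Reduction to $\Phi$.* For a mixture, Lemma 2 gives $a\lesssim E_b$ and $h^2\lesssim E_b\max(h,\mu)$. Equation (9) gives $D\lesssim E_b(E_b+\mu_+)$. If $\mu$ were $O(E_b)$, the density would be too, which is impossible.

Hence $h,\Delta,a=o(\mu)$, and every component has density $2\mu(1+o(1))$. Thus $\mu/E_F\to1$ and $h,D\lesssim1$, so all components are trivial. The integrand of $M$ is at most $1$, and at most $\alpha^2D/X^2$ for $X>0$. This gives $M\lesssim1$, which is the stated bound on $p$.

In the same way, $\mu(h)/E_F\to1$ and $D\lesssim1$ for every ground state with bounded $h$ and $a\lesssim E_b$.

By Eq. (8), $|2s_D-(\xi^2+D)^{-1/2}|\lesssim\xi^{-2}$ at large $|\xi|$. Dominated convergence gives $B/E_b\to\Phi^2$, locally uniformly for $D>0$, where
$$\ln\Phi=\ln\Delta-\int_0^\infty\big[2s_D-(\xi^2+D)^{-1/2}\big]d\xi,\qquad\alpha^2\equiv\gamma .\tag{21}$$
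For $\gamma>0$ the $D$-derivative converges as well. Substituting $\xi^2=Z/(u-\alpha^2)$ turns Eq. (21) into Eq. (11).

When $\gamma>0$, Eq. (13) and $g<40$ keep $h$ and $D_*$ away from zero. A sequence of mixtures thus yields a point with $\Phi=1$ and $\Phi_D\le0$. Hence $\gamma\le\gamma_*$.

*Properties of $\Phi$.* The function $\Phi$ is homogeneous of degree one in $(\Delta,h,\alpha)$ and equals $\Delta$ at $h=0$. At $\alpha=0$ it equals $\Delta$ for $\Delta\ge h$, and $h+\sqrt{h^2-D}$ for $\Delta<h$. By Eq. (8), $\Phi\to\infty$ as $h\to\infty$, uniformly for $D$ bounded below.

The proof of Lemma 2 applies to constant $\alpha$, with $g=\alpha^2/h^2$. On the set $\{\Phi=1,\ \Phi_D\le0\}$ it gives $\alpha\lesssim h\lesssim1$ and $\alpha^5\lesssim\Delta\lesssim1$. So $\gamma_*<\infty$, and the set is compact for $\alpha$ in compact subsets of $(0,\infty)$. The formula at $\alpha=0$ and continuity show that it is nonempty for all small $\alpha$. Hence $\gamma_*>0$.

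Next, $\Phi_h>0$ for $\alpha,h>0$. Put $r^2=h^2+\alpha^2$ and $v=s^2-\xi^2-D$, so that $(s^2-r^2)v=D\alpha^2$. As $\xi$ grows, $v$ falls from $v_0$ to $0$. Here $v_0>\alpha^2$ solves $v^2-(r^2-D)v=D\alpha^2$ and decreases with $D$. With $v=v_0x$ and $\chi=D\alpha^2/v_0$,
$$\int_0^\infty\frac{\partial s}{\partial h^2}\,d\xi=\frac14\int_0^1\Big[(1-x)\Big(\frac1{v_0}+\frac{\chi}{v_0^2x}\Big)\Big(r^2+\frac\chi x\Big)\Big]^{-1/2}dx .$$
The right side has negative $D$-derivative, and Eq. (21) gives $\Phi_h>0$. So $\Phi=1$ defines a smooth function $h(D,\alpha)$ for $0<D<1$.

*The threshold is unique.* Let $\Psi=\partial_D\ln\Phi^2$, and let $\psi(D,\alpha)$ be its value at $h(D,\alpha)$. We claim that
$$\psi=\partial_D\psi=0\quad\Longrightarrow\quad\partial_\alpha\psi>0.$$
At such a point $\partial_Dh=0$, so $\Psi=\Psi_D=0$. We use the classical reduction of elliptic integrals by exact differentials. Put
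$$\rho=h^2\alpha^2,\quad\sigma=h^2-\alpha^2,\quad\tau=\sigma-D,\quad\zeta=2\sigma+D,\qquad K_j=\int_{u_0}^\infty\frac{u^j\,du}{Y^{1/2}Z^{5/2}} .$$
The $K_j$ are finite parts, that is, half the integrals along a contour encircling $u_0$. Then
$$\Psi=-\tfrac12(K_4+\tau K_3-\rho K_2),\qquad\Psi_D=-\tfrac34K_3,$$
so $K_3=0$ and $K_4=\rho K_2$. Differentiating at fixed $u+h^2$ gives
$$4(\partial_{\alpha^2}-\partial_{h^2})\Psi=4\rho K_1-(4\sigma-D)K_2 .$$
Integrating $d(u^jY^{1/2}Z^{-3/2})$ for $j=0,1,2$ gives
$$\begin{aligned}
-(\tau+5\sigma)K_2+(4\rho-2\sigma\tau)K_1+\rho(3\tau-\sigma)K_0&=0,\\
-2K_2-\zeta K_1+2\rho K_0&=0,\\
-2\rho\zeta K_2+4\rho^2K_1&=2 .
\end{aligned}$$
Hence $K_1=4/(3\rho D^2)$ and $\zeta K_2=(2\rho-\frac34D^2)K_1$. Expanding $Z^2$ in the first integral below, we obtain
$$\rho\zeta\int_{u_0}^\infty\frac{du}{\sqrt{YZ}}=6\rho-\tau^2,\qquad 4\rho D\zeta\,(\partial_{\alpha^2}-\partial_{h^2})\Psi=8\rho+D(4\sigma-D).\tag{22}$$

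By Eq. (10), $\alpha<2h$ and $D<15h^2/8$. If $\alpha\le h$, then $\zeta>0$ directly. If $h<\alpha<2h$, then $|\tau|<\alpha^2+\frac78h^2<\sqrt6\,h\alpha$, and the first identity gives $\zeta>0$. The right side of the second identity equals $4\alpha^2(2h^2-D)+D(4h^2-D)>0$.

Euler's relations at this point are $h\Psi_h+\alpha\Psi_\alpha=0$ and $h\Phi_h+\alpha\Phi_\alpha=\Phi$. They give $\Psi_\alpha>0$ and $\partial_\alpha\psi=\Psi_\alpha\Phi/(h\Phi_h)>0$, as claimed.

Suppose now that $\min_D\psi=0$ at some $\alpha$. By the claim and compactness, $\psi$ is negative somewhere for slightly smaller $\alpha$, and positive everywhere for slightly larger $\alpha$. This can happen only once. Hence for every $0<\gamma<\gamma_*$ there is a point $(D_0,h_0)$ with $\Phi=1$, $\Phi_D<0$ and $D_0<1$. The explicit formula gives such a point for $\gamma=0$ too.

*Existence.* Choose $H$ so that $\Phi>1$ for all $D\ge D_0$ at $h=H$. Eventually the minimizers lie above $D_0$ at $h=0$ and below it at $h=H$.

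Also, $D_0$ is eventually not a minimizer for any $h\in[0,H]$. Otherwise it would be a local minimizer of $\int\ln\Phi\,dD$ in the limit. That requires $\Phi=1$, hence $h=h_0$, where $\Phi_D<0$.

Lemma 1 supplies a ground state whose mean $D$ equals $D_0$. It must be a mixture. ∎

### D. The whole crossover

Finally, we prove Theorem 1. Lemma 2 excludes mixtures unless $m\lambda^2\lesssim E_b$. Theorem 2 improves this to $m\lambda^2\lesssim E_b/L$ at large $E_b/E_F$. This gives $C_2$.

If no $C_1$ existed, there would be a sequence without phase separation along which $m\lambda^2\mathcal L/E_b\to0$. Theorem 2 with $\kappa=0$ and Theorem 3 with $\gamma=0$ exclude $E_b/E_F\to\infty$ and $E_b/E_F\to0$. We may thus take $E_b=1$, $a\to0$, and $E_F$ convergent in $(0,\infty)$.

Let $0\le h\le H=2E_F+2$. Then $\mu(h)\le2E_F$, $\mu(h)$ is bounded below, and minimizers converge along subsequences to minimizers at $a=0$.

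At $a=0$, put $\xi_0=\sqrt{h^2-D}$. On the gapless branch,
$$B=h+\xi_0\quad(\xi_0\ge\mu),\qquad B=\frac{(h+\xi_0)^2}{\mu+\sqrt{\mu^2+D}}\quad(\xi_0<\mu).$$
Both expressions decrease strictly with $D$. A minimizer with $D>0$ therefore lies on the gapped branch $B=\sqrt{\mu^2+D}-\mu$, as in Ref. [4]. It has $n=D=1+2\mu$ and $h\le\mu+1$.

So a one-component ground state of density $2E_F$ has $D\to0$ or $D\to2E_F$. At $h=0$ the limit is $2E_F$, and at $h=H$ all minimizers tend to $0$. Lemma 1 supplies a ground state with mean $D$ equal to $E_F$. It must be a mixture, which is a contradiction. ∎

## IV. Conclusions

The three numerical observations of Ref. [5] now have analytic counterparts. Phase separation is trivial in the BCS limit, it is topological inside the window of Theorem 2, and it ends at a finite SOC for every binding energy. The largest coupling that allows it obeys
$$m\lambda_c^2\simeq\gamma_*E_b\quad(E_b\ll E_F),\qquad m\lambda_c^2\simeq\frac{E_b}{8\ln(E_b/E_F)}\quad(E_b\gg E_F),$$
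and is of order $E_b/\ln(2+E_b/E_F)$ in between.

In the BEC limit the lower edge of the separated region rises to $p=1/5$ at the threshold. The logarithm comes from the induced p-wave pairing of the majority spin, whose amplitude was estimated in Ref. [8]. Because of it, any fixed nonzero SOC removes phase separation at sufficiently low density, whereas at $\lambda=0$ phase separation occurs at every density.

Equation (21) is also the zero-temperature gap function of the clean Ising superconductor [9,10]. That model therefore has a single SOC threshold for its zero-temperature first-order transition. A rough quadrature by hand, which is not part of the proof, suggests $\gamma_*\approx0.15$.

We have not computed $C_1$ and $C_2$, nor shown that the threshold is a single curve at intermediate binding. Finite-momentum pairing and fluctuations lie outside the model treated here.

## References

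[1] N. Read and D. Green, Phys. Rev. B **61**, 10267 (2000).

[2] M. Sato, Y. Takahashi and S. Fujimoto, Phys. Rev. Lett. **103**, 020401 (2009).

[3] Y.-J. Lin, K. Jiménez-García and I. B. Spielman, Nature **471**, 83 (2011).

[4] L. He and P. Zhuang, arXiv:0801.3127; G. J. Conduit, P. H. Conlon and B. D. Simons, arXiv:0805.2726.

[5] X. Yang and S. Wan, arXiv:1111.4277.

[6] J. Zhou, W. Zhang and W. Yi, arXiv:1110.2285.

[7] L. He and X.-G. Huang, arXiv:1207.2810.

[8] K. Thompson, J. Brand and U. Zülicke, arXiv:1906.04461.

[9] S. Ilić, J. S. Meyer and M. Houzet, Phys. Rev. Lett. **119**, 117001 (2017).

[10] X. Wang, G. Tang and S.-H. Ji, arXiv:2605.03774.

[11] M. Lemm and B. Roos, arXiv:2610.38961.
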